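\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\title{Axioms for a local Reidemeister trace in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\lift}{\widetilde}
\newcommand{\RT}{\mathit{RT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{axiom}{Axiom}

\begin{document}
\maketitle

\begin{abstract}
We show that four axioms determine the local coincidence Reidemeister trace for maps from an $m$-manifold to an $n$-manifold, for all $m\ge n\ge1$, with no assumption of differentiability, orientability or compactness. We then ask what additivity and homotopy invariance alone imply. Every local invariant with these two properties, valued in any abelian group, factors uniquely through the stable homotopy Reidemeister trace when $m<2n$, and there are counterexamples for every $m\ge 2n$. The restriction on dimensions disappears if open subsets of the domain are replaced by local homeomorphisms into it.
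\end{abstract}

\section{Introduction}

The Reidemeister trace of maps $f,g:X\to Y$ between manifolds of equal dimension lists the indices of their coincidence classes. Following the treatment of the fixed point index by Furi, Pera and Spadini \cite{fps}, Staecker \cite{st} described its local version by five axioms, for orientable differentiable manifolds. Gon\c calves and Staecker \cite{gs} removed differentiability and orientability, and showed that the axioms also govern the group in which the index takes values. These arguments deform the maps until their coincidence points are isolated, and so they need $\dim X=\dim Y$.

When $m=\dim X$ exceeds $n=\dim Y$, the set of Reidemeister classes is replaced by a path space $E$. Koschorke \cite{ko}, building on Hatcher and Quinn \cite{hq}, defined an invariant in the normal bordism of $E$. Stable homotopy versions are due to Klein and Williams \cite{kw}, Crabb \cite{cr} and Ponto \cite{po}. Tsutaya \cite{ts} constructed a local trace in $H_{m-n}(E)$ for oriented differentiable manifolds and verified a variant of Staecker's axioms for it. We know of no earlier axiomatic uniqueness theorem for these invariants when $m>n$. Our first result supplies one. The terms are defined in Section \ref{axioms}.

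\begin{thm}\label{main}
Let $X$ and $Y$ be connected topological manifolds of dimensions $m\ge n\ge1$. Exactly one function
\[ \RT(f,g,U)\in H_{m-n}(E(f,g,U);\Or) \]
satisfies the additivity, homotopy, support and normalization axioms. The functions satisfying the first three axioms are its integer multiples.
\end{thm}

Theorem \ref{main} prescribes the group of values. One would also like to know all the additive homotopy invariants, whatever their values. We call these simply \emph{invariants}. The auxiliary data on which they may depend, such as lifts, are specified by a \emph{marking} $B$. The domain of a pair of maps is usually an open subset of $X$, and then we call the pair \emph{embedded}. An \emph{\'etale} pair has as its domain any manifold with a local homeomorphism to $X$. The stable homotopy trace $\RT^s$ is an invariant of \'etale pairs with values in a group $\St(B)$.

\begin{thm}\label{universal}
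Let $X,Y$ be as in Theorem \ref{main}, let $B$ be a marking, and let $G$ be an abelian group.
\begin{itemize}
\item[(a)] Every $G$-valued invariant of \'etale pairs equals $\Phi\circ\RT^s$ for a unique homomorphism $\Phi:\St(B)\to G$.
\item[(b)] If $m<2n$, the same holds for every $G$-valued invariant of embedded pairs.
\end{itemize}
\end{thm}

\begin{thm}\label{sharp}
For every $n\ge1$ and $m\ge2n$ there are closed orientable differentiable manifolds $X,Y$ of dimensions $m,n$, a marking, and an invariant of embedded pairs which is not of the form $\Phi\circ\RT^s$ for any homomorphism $\Phi$.
\end{thm}

Part (a) of Theorem \ref{universal} is an axiomatic counterpart of the classification of immersions up to bordism by Koschorke and Sanderson \cite{ks}, and we borrow their use of labelled configurations. Passing between locally defined maps and compactly supported sections is an idea found in Becker and Gottlieb \cite{bg} and in \cite{cr,kw}. That additivity is delicate outside a stable range is familiar from the generalized degree of G\c eba, Massab\`o and Vignoli \cite{gmv}.

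Section \ref{axioms} states the axioms, and Section \ref{uniq} proves the uniqueness in Theorem \ref{main}. Theorems \ref{universal} and \ref{sharp} are proved in Sections \ref{values} and \ref{nonuniq}. Section \ref{existence} completes Theorem \ref{main} by constructing the trace. Standard results of algebraic topology are used as in \cite{ha}.

\section{The Axioms}\label{axioms}

Manifolds are topological, Hausdorff, second countable and without boundary. We fix connected manifolds $X,Y$ of dimensions $m\ge n\ge1$, with orientation systems $o_X,o_Y$. Put $k=m-n$ and $I=[0,1]$, and let $\Delta\subset Y\times Y$ be the diagonal.

An \emph{admissible triple} $(f,g,U)$ consists of an open set $U\subset X$ and maps $f,g:U\to Y$ whose coincidence set $K=\Coin(f,g,U)$ is compact. As in \cite{fps,gs}, the maps need not extend to $X$. A homotopy $F,G:U\times I\to Y$ is \emph{admissible} if its coincidence set is compact. Let
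\[ E(f,g,U)=\{(x,\theta)\in U\times Y^I \mid \theta(0)=f(x),\ \theta(1)=g(x)\}, \]
and let $\pi$ be its projection to $U$. Write $\Or$ for $o_X\otimes f^*o_Y$ and for its pullback by $\pi$. We identify the last two groups in
\[ c=\pi_*:H_k(E(f,g,U);\Or)\longrightarrow H_k(U;\Or)\cong H^n_c(U;f^*o_Y) \]
by Poincar\'e duality. Inclusions of open sets induce maps of all these groups, which we omit from the notation. An admissible homotopy identifies the groups at its two ends, since both path spaces include into $E(F,G,U\times I)$ by homotopy equivalences.

Let $\RT$ assign to each admissible triple an element of $H_k(E(f,g,U);\Or)$.

\begin{axiom}[Additivity]
If $U_1,U_2\subset U$ are disjoint open sets which together cover $K$, then $\RT(f,g,U)=\RT(f,g,U_1)+\RT(f,g,U_2)$.
\end{axiom}

\begin{axiom}[Homotopy]
The identification given by an admissible homotopy from $(f,g,U)$ to $(f',g',U)$ carries $\RT(f,g,U)$ to $\RT(f',g',U)$.
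\end{axiom}

\begin{axiom}[Support]
If an open set $\mathcal N\subset E(f,g,U)$ contains all $(x,\theta)$ with $\theta$ constant, then $\RT(f,g,U)$ lies in the image of $H_k(\mathcal N;\Or)$.
\end{axiom}

Additivity with $U_2=\emptyset$ lets us shrink $U$ to any neighborhood of $K$. We call this \emph{excision}.

For the last axiom write $\R^m=\R^{k+1}\times\R^{n-1}$ with coordinates $(z,w)$, and put
\[ q(z,w)=(|z|-1,w)\in\R^n. \]
Let $N=\{z\ne0\}$ if $k>0$, and $N=\{z>0\}$ if $k=0$. Take charts $A\subset X$ and $A'\subset Y$, by which we mean open sets identified with $\R^m$ and $\R^n$. The \emph{standard triples} of these charts are
\[ (a'(0),\ a'qa^{-1},\ a(N)), \]
where $a,a'$ are affine automorphisms of $A,A'$ and the first map is constant. The coincidence set is a $k$-sphere (a point if $k=0$), cooriented by the second map. Its dual class generates $H^n_c(a(N))\cong\Z$.

\begin{axiom}[Normalization]
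For at least one standard triple, $c(\RT(f,g,U))$ is this generator.
\end{axiom}

If $k=0$ and the manifolds are oriented, then $H_0(E(f,g,X))$ is free on the Reidemeister classes, $c$ is the sum of coefficients, and the support axiom plays the part of the ``coincidence of lifts'' axiom of \cite{st}. No lifts are chosen, so we need no lift invariance axiom. We let the group depend on $U$ because for $k>0$ a standard sphere bounds in $X$.

Our normalization is local, as in \cite{fps,gs}. The normalization by Lefschetz numbers in \cite{st} does not suffice for every fixed $X$ and $Y$: for maps from $S^2$ to the $2$-torus all Lefschetz numbers vanish, and the zero function satisfies all five axioms stated there.

Let $\mu\in H^n(Y\times Y,Y\times Y\sm\Delta;\mathrm{pr}_1^*o_Y)$ be the Thom class. The \emph{coincidence index} $\ind(f,g,U)$ is the image of $(f,g)^*\mu$ in $H^n_c(U;f^*o_Y)$. It is additive and homotopy invariant, and on each standard triple it is the generator described above.

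Since $Y$ is a Euclidean neighborhood retract, we can fix an open set $W\supset\Delta$ and paths $\gamma(y,y')$ from $y$ to $y'$, continuous in $(y,y')\in W$ and constant when $y=y'$. On $V=(f,g)^{-1}(W)$ the projection $\pi$ has the section $s(x)=(x,\gamma(f(x),g(x)))$.

\begin{prop}\label{reduce}
If $\RT$ satisfies the additivity and support axioms, then $\RT(f,g,U)=s_*c(\RT(f,g,V))$.
\end{prop}
\begin{proof}
By excision assume $U=V$. Let $\mathcal N$ be the open set of $(x,\theta)$ with $(\theta(0),\theta(u))\in W$ for all $u$. Replacing $\theta|_{[0,u]}$ by $\gamma(\theta(0),\theta(u))$, for $0\le u\le 1$, gives a homotopy over $V$ from the inclusion of $\mathcal N$ to $s\pi$. Hence $s_*\pi_*$ fixes every class coming from $\mathcal N$.
\end{proof}

\section{Uniqueness}\label{uniq}

An \emph{index function} is any assignment $\iota(f,g,U)\in H^n_c(U;f^*o_Y)$ which satisfies additivity and homotopy invariance. By Proposition \ref{reduce} our task is to classify these. We cannot isolate the coincidences, so we will instead test an index function on $n$-simplices whose boundaries miss them.

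\begin{lem}\label{standard}
Given an index function $\iota$ and charts $A,A'$, there is an integer $d(A,A')$ such that $\iota=d(A,A')\ind$ on all standard triples of these charts.
\end{lem}
\begin{proof}
On the triple given by $a,a'$ we have $\iota=d_{a,a'}\ind$ for a unique integer $d_{a,a'}$. The same equation holds on any small tubular neighborhood of the coincidence set, since its inclusion in $a(N)$ is an isomorphism on $H^n_c$. One such neighborhood serves for all nearby $(a,a')$. By homotopy invariance $d_{a,a'}$ is locally constant, so it depends only on the orientations of $a$ and $a'$.

Consider on $N$ the zero map and the map $(\,\bigl||z|-2\bigr|-1,w)$, both precomposed with $a^{-1}$. Adding $t\in[0,2]$ to the first coordinate is an admissible homotopy which removes all coincidences. The coincidence set has two components, $|z|=3$ and $|z|=1$ in $\{w=0\}$, whose indices are opposite generators. Near them the triple is standard, with the same orientation of $a$ and opposite orientations of $a'$. By additivity, $d_{a,a'}$ does not depend on the orientation of $a'$.

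If $k>0$, a reflection in $z$ reverses $a$ without changing the triple. If $k=0$, then $q|_N$ is the restriction of an affine automorphism, and we can reverse both $a$ and $a'$ without changing the triple near its coincidence point. So the orientation of $a$ is also irrelevant.
\end{proof}

\begin{lem}\label{simplex}
Let $\delta$ be an index function which vanishes on the standard triples of $A,A'$, and let $(f,g,U)$ be admissible. Let $D\subset U\cap A$ be an affine $n$-simplex with $\partial D\cap K=\emptyset$ and $f(D)\cup g(D)\subset A'$. Then the restriction $\delta_D$ of $\delta(f,g,U\sm\partial D)$ to $H^n_c(D\sm\partial D)\cong\Z$ is zero.
\end{lem}
\begin{proof}
On a neighborhood $O$ of $D$ in $U\cap A$ both maps take values in $A'=\R^n$, and we put $h=g-f$. Let $j$ be the degree of $h:(D,\partial D)\to(\R^n,\R^n\sm0)$. We use induction on $|j|$.

If $j=0$, then $h|_{\partial D}$ extends to $h':D\to\R^n\sm0$. Extend $h'-h$ to a compactly supported map $\varphi:O\to\R^n$. The homotopy $(f,g+t\varphi)$ is admissible on $U\sm\partial D$, and it ends with no coincidences on $D$. By excision $\delta(f,g,U\sm\partial D)$ comes from $U\sm D$, so $\delta_D=0$.

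Let $j\ne0$. We will insert a sphere of coincidences linking $\partial D$. Choose a point $x$ interior to a facet of $D$ and a closed ball about $x$ in $O\sm K$. Precompose $f$ and $g$ with a deformation supported in this ball which collapses a smaller ball to $x$. This creates no coincidences and changes neither $\delta_D$ nor $j$. So we may assume that near $x$ the maps $f,g$ have constant values $y\ne y'$.

Choose affine coordinates $(z,w)$ centered at $x$ such that, throughout the ball $\beta=\{|z|^2+|w|^2\le3\}$, the maps are constant, $\partial D$ is given by $z=0$, and $D$ is given by $z\in[0,\infty)e_1$. Choose affine coordinates on $A'$ with $y=0$ and $y'=e_1$. On $\beta$ replace $g$ by
\[ g'(z,w)=(\alpha,(1-\alpha)w),\qquad \alpha=\min(1,|z|^2+|w|^2-1). \]
This agrees with $g$ near $\partial\beta$, and the new coincidences form the sphere $S^k\times0$. Near this sphere the linear homotopy from $g'$ to $q$ has no other zeros. Hence $\delta$ vanishes on a small tubular neighborhood of each of its components, and additivity gives
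\[ \delta(f,g',U\sm\partial D)=\delta(f,g,U\sm\partial D). \]

There is one new zero on $D$, and it is nondegenerate, so $j$ changes by $\pm1$. If $n\ge2$, either sign can be obtained by reflecting the last coordinate of $A'$ before the insertion. If $n=1$, the sign of $g-f$ at the endpoint $x$ has been reversed, so the new degree is zero. In both cases we can reduce $|j|$.
\end{proof}

\begin{lem}\label{global}
Let $\delta$ be an index function and let $(f,g,U)$ be admissible. Suppose that for each $x\in K$ there are charts $A\ni x$ and $A'\ni f(x)$ on whose standard triples $\delta$ vanishes. Then $\delta(f,g,U)=0$.
\end{lem}
\begin{proof}
Cover $K$ by open sets $O_1,\dots,O_r$ such that, for charts $A_i,A_i'$ as in the statement, $\bar O_i$ is compact in $U\cap A_i$ and $f(\bar O_i)\cup g(\bar O_i)\subset A_i'$.

We first arrange that $K$ misses every set $\sigma\subset O_i$ which is the convex hull of at most $n$ rational points of $A_i$. Choose a compact neighborhood $L\subset\bigcup O_i$ of $K$ and a complete metric on $Y$. The maps $g'$ equal to $g$ outside $\inte L$ form a complete metric space. Those with $g'(\bar O_i)\subset A_i'$ for all $i$ and $(g,g')(L)\subset W$ form an open neighborhood $\mathcal G$ of $g$. For $g'\in\mathcal G$, the paths $\gamma$ give an admissible homotopy from $(f,g)$ to $(f,g')$.

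For each $\sigma$, having no coincidence on $\sigma$ is an open condition on $g'\in\mathcal G$. It is also dense. Indeed, put $h=g'-f$ on $O_i$, and take a cutoff function $\chi$, compactly supported in $O_i\cap\inte L$, which is $1$ near the zeros of $h|_\sigma$. As $\dim\sigma<n$, there are maps $h_1$ arbitrarily close to $h$ with no zero on $\sigma$. If $h_1$ is close enough, $h+\chi(h_1-h)$ has none either. There are countably many $\sigma$, so Baire's theorem gives the required $g'$, which we rename $g$.

The homology of an open subset of $\R^m$ is computed by affine simplices with rational vertices. (This is clear for convex sets, and follows in general by barycentric subdivision and Mayer--Vietoris.) For any open $O\subset O_i$, the resulting chain complex of $(O,O\sm K)$ vanishes in degrees below $n$. In degree $n$ it is generated by simplices $D$ as in Lemma \ref{simplex}, since a degenerate simplex lies in the union of its faces. The coefficients $f^*o_Y$ are trivial on $O$, and so
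\begin{equation}\label{local}
H^{n-1}(O,O\sm K)=0,
\end{equation}
while a class in $H^n(O,O\sm K)$ is determined by its values on these $D$.

Choose compact neighborhoods $L_j$ of $K$ in $U$ with $L_{j+1}\subset\inte L_j$ and $\bigcap L_j=K$. By excision the classes $\delta(f,g,\inte L_j)$ have compatible images in the groups $H^n(U,U\sm L_j)$. By Milnor's exact sequence these all come from one class $\eta\in H^n(U,U\sm K)$. Every open $V$ with $K\subset V\subset U$ contains some $L_j$, so $\eta$ maps to $\delta(f,g,V)$ in $H^n_c(V)$.

Taking $V=U\sm\partial D$ gives $\langle\eta,D\rangle=\delta_D=0$. Hence $\eta$ vanishes on each $O_i$. Apply Mayer--Vietoris and \eqref{local} with $O=(O_1\cup\dots\cup O_{i-1})\cap O_i$. Inductively $\eta$ vanishes on $O_1\cup\dots\cup O_i$. This set contains $K$ when $i=r$, so $\eta=0$ and $\delta(f,g,U)=0$.
\end{proof}

\begin{thm}\label{index}
Every index function is an integer multiple of $\ind$. Consequently, if $\RT$ satisfies the additivity, homotopy and support axioms, there is an integer $d$ such that
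\[ \RT(f,g,U)=d\,s_*\ind(f,g,V) \]
for all admissible triples. The normalization axiom holds if and only if $d=1$.
\end{thm}
\begin{proof}
Let $\iota$ be an index function, and take charts such that $A_1\times A_1'$ meets $A_2\times A_2'$. Some standard triple of $A_2,A_2'$ has its coincidence set in $A_1$ and its constant value in $A_1'$. By Lemma \ref{global}, $\iota-d(A_1,A_1')\ind$ vanishes on this triple. Thus $d(A_1,A_1')=d(A_2,A_2')$. As $X\times Y$ is connected, all charts give the same integer $d$, and Lemma \ref{global} gives $\iota=d\ind$. The rest follows by applying this to $c\circ\RT$ and using Proposition \ref{reduce}.
\end{proof}

In particular one may normalize instead at any single triple whose index has infinite order. For closed oriented manifolds of equal dimension, this includes any pair with nonzero Lefschetz number.

\section{Uniqueness with arbitrary values}\label{values}

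A \emph{marking} is a fibration $p:B\to X\times Y\times Y$, with $B$ nonempty and metrizable, which is locally trivial over $X$. By this we mean that each $x\in X$ has a neighborhood $O$ with $B|_O\cong O\times B_x$ over $O\times Y\times Y$. Put $B_\Delta=p^{-1}(X\times\Delta)$.

An \emph{\'etale pair} is a map $b:U\to B$ from an $m$-manifold, with $pb=(e,f,g)$, such that $e:U\to X$ is a local homeomorphism and $K=b^{-1}(B_\Delta)=\Coin(f,g,U)$ is compact. Pairs differing by a homeomorphism of domains are identified. The pair is \emph{embedded} if $e$ is injective. An admissible homotopy is a homotopy of $b$ with $e$ fixed and with compact coincidence set. An \emph{invariant} of either class of pairs is a function $J$ to an abelian group which is unchanged by admissible homotopies and satisfies
\[ J(b)=J(b|_{U_1})+J(b|_{U_2}) \]
for disjoint open sets $U_1,U_2$ covering $K$.

The marking $B=X\times Y\times Y$ records nothing, as is appropriate for an index. Covering spaces record lifts. The finest record of how a pair is obtained from given maps $f_0,g_0:X\to Y$ is a homotopy from $(f_0e,g_0e)$ to $(f,g)$. This corresponds to the \emph{path marking}
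\[ B(f_0,g_0)=\{(x,\lambda)\in X\times(Y\times Y)^I\mid\lambda(0)=(f_0(x),g_0(x))\}, \]
with $p(x,\lambda)=(x,\lambda(1))$, for which $B_\Delta\simeq E(f_0,g_0,X)$. To trivialize it near $x_0$, use a chart to choose a continuous family of homeomorphisms $h_{x,t}$ of $Y\times Y$ such that $h_{x,1}=\id$ and $h_{x,0}$ carries $(f_0,g_0)(x_0)$ to $(f_0,g_0)(x)$. Then send $\lambda(t)$ to $h_{x,t}\lambda(t)$.

Let $T\to X$ be the fibrewise mapping cone of $B\sm B_\Delta\subset B$, in the following model. Its points are the $[b,\rho]$ with $b\in B$ and $\rho\in I$, where we require $\rho=1$ if $b\in B_\Delta$, and where the points with $\rho=0$ in each fibre are identified to a base point. It has the coarsest topology for which the projection, the function $\rho$, and the map $b$ on $\{\rho>0\}$ are continuous.

This is a bundle of pointed metrizable spaces. The fibres are well pointed, as one sees by deforming $\rho$ linearly to $\max(0,2\rho-1)$. The cover by $\{\rho>0\}$ and $\{\rho<1\}$ shows that they are weakly equivalent to the usual mapping cones. The pair $(Y\times Y,Y\times Y\sm\Delta)$ is $(n-1)$-connected, and by homotopy lifting so is $(B_x,B_x\sm B_\Delta)$. Hence \emph{the fibres of $T$ are $(n-1)$-connected}.

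For a pointed bundle $F\to Z$, let $[Z;F]$ be the set of compactly supported sections modulo compactly supported homotopies. Constructions on bundles are performed fibrewise. Define
\[ \St(B)=\colim_r\,[X;\Omega^r\Sigma^rT]. \]
For closed differentiable manifolds and the path marking, this is the group used in \cite{kw,cr}, isomorphic to the normal bordism group $\Omega_k(E(f_0,g_0,X);TY-TX)$ of \cite{ko}. If also $k=0$ and the manifolds are oriented, it is free on the Reidemeister classes. We will not need these identifications.

We use two models for $\St(B)$. For a pointed space $F$, let $C_rF$ be the space of finite families of little $r$-cubes in $I^r$ with disjoint interiors, labelled in $F$, where cubes labelled by the base point are deleted. Put $C_0F=F$. May's approximation theorem \cite[Theorems 2.7 and 6.1]{may} gives a natural map $C_rF\to\Omega^r\Sigma^rF$ which is a weak equivalence when $F$ is path connected, well pointed and compactly generated Hausdorff. It takes the operation $\kappa\mapsto\kappa\times I$ on cubes to suspension, and juxtaposition to loop sum.

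For the second model, let $\nabla,p_1,p_2:T\vee T\to T$ be the fold map and the projections. Let $\Ad(Z;T)$ be the abelian group generated by $[Z;T]$ with the relations
\[ [\nabla s]=[p_1s]+[p_2s],\qquad s\in[Z;T\vee T]. \]
These relations hold after suspension. So for $r\ge2$ suspension induces a homomorphism $\sigma:\Ad(Z;T)\to[Z;\Omega^r\Sigma^rT]$.

\begin{lem}\label{models}
Let $r\ge2$. The map $[X;C_rT]\to[X;\Omega^r\Sigma^rT]$ is bijective. If $m<2n$, then $\sigma:\Ad(X;T)\to[X;\Omega^r\Sigma^rT]$ is bijective.
\end{lem}
\begin{proof}
We first reduce to polyhedra. Embed $X$ as a closed neighborhood retract in a Euclidean space. Let $P$ be the nerve of a sufficiently fine locally finite cover of $X$ by relatively compact open sets, of order at most $m+1$, and let $i:X\to P$ be the canonical map. Define $j:P\to X$ by sending each vertex into its open set, extending linearly, and retracting. Then $i$ and $j$ are proper, and $ji$ is properly homotopic to the identity by retracted line segments.

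By the covering homotopy theorem, $(ji)^*:[X;F]\to[X;(ji)^*F]$ is bijective for every pointed bundle $F$. Hence it is bijective on $\Ad$ too. So each map in the lemma is a retract of the corresponding map for $j^*T\to P$. A retract of a bijection is a bijection, and we may work over the locally finite polyhedron $P$, of dimension at most $m$. All deformations below are made simplex by simplex, relative to a subcomplex on which the data are trivial and which contains all but finitely many simplices.

The first assertion now follows from May's theorem. For the second put $Q=\Omega^r\Sigma^rT$. We need three facts about the $(n-1)$-connected fibre $F$ of $T$:
\begin{itemize}
\item[(i)] $(\Omega^r\Sigma^rF,F)$ is $(2n-1)$-connected;
\item[(ii)] $(F\times F,F\vee F)$ is $(2n-1)$-connected;
\item[(iii)] each element of the kernel of $\pi_{2n-1}F\to\pi_{2n-1}\Omega^r\Sigma^rF$ is $\nabla_*\xi$ for some $\xi\in\pi_{2n-1}(F\vee F)$ with $p_{1*}\xi$ and $p_{2*}\xi$ trivial.
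\end{itemize}
The first is Freudenthal's theorem and the second is standard. For (iii) we may take $F$ to be a CW complex. If $n=1$ the kernel is the commutator subgroup, and the claim is clear. If $n\ge2$, Freudenthal's theorem shows that the kernel is already killed in the James construction $JF\simeq\Omega\Sigma F$. Multiplication $(F\times F,F\vee F)\to(JF,F)$ restricts to $\nabla$. It is an isomorphism on $\pi_{2n}$, since by the Hurewicz theorem both relative groups are $H_{2n}(F\wedge F)$. Applying the boundary maps gives (iii).

By (i), every section of $Q$ deforms into $T$. Suppose that sections $s,s'$ of $T$ are joined by a homotopy $H$ in $Q$. We claim that $[s]=[s']$ in $\Ad(P;T)$. By (i) we may assume that $H$ lies in $T$ over the $(2n-2)$-skeleton. Let $D$ be one of the finitely many $(2n-1)$-simplices over which $H$ is nontrivial. Since $F$ is path connected, we may assume that $s$ is trivial on a ball $\beta_D\subset\inte D$.

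The restriction of $H$ to $\partial(D\times I)$, based in $\partial\beta_D\times0$, represents an element of the kernel in (iii). Let $s_D$ be a section supported in $\beta_D$ whose insertion into $s$ cancels this element. Inserting all the $s_D$ gives a section homotopic to $s'$ in $T$. So $[s']=[s]+\sum[s_D]$ in $\Ad(P;T)$. The trivial section represents zero, and therefore each $[s_D]$ is zero by (iii). This proves the claim.

Thus $\tau(\sigma[s])=[s]$ defines a function $\tau:[P;Q]\to\Ad(P;T)$. By (ii), any pair of sections $(s_1,s_2)$ deforms to a section $s$ of $T\vee T$. Then
\[ \tau(\sigma[s_1]+\sigma[s_2])=[\nabla s]=[s_1]+[s_2]. \]
So $\tau$ is a homomorphism, and it is inverse to $\sigma$.
\end{proof}

Next we pass from sections to pairs. Given a compactly supported section $s$ of $C_rT$, let $U_s$ be the set of labelled cubes with $\rho>0$ which occur in the configurations $s(x)$. Topologize it as a subspace of $\{\text{little cubes}\}\times T$. The labels define a map $b_s:U_s\to B$.

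\begin{lem}\label{pairs}
The map $b_s$ is an \'etale pair, and for any invariant $J$ of \'etale pairs, $J(b_s)$ depends only on $[s]\in[X;C_rT]$. If $r=0$, the same is true with ``embedded'' in place of ``\'etale''.
\end{lem}
\begin{proof}
Trivialize $T$ near $x_0$. Take $\varepsilon>0$ less than the value of $\rho$ at each labelled cube of $s(x_0)$. Take disjoint neighborhoods $N_i$ of these labelled cubes on which $\rho>\varepsilon$. The configurations with exactly one member in each $N_i$, and $\rho<\varepsilon$ on all other members, form an open set. It contains $s(x)$ for $x$ near $x_0$.

Since $\varepsilon$ and the $N_i$ can be arbitrarily small, $U_s\to X$ is a local homeomorphism and is proper on each set $\{\rho\ge\varepsilon\}$. These sets are therefore compact. So the Hausdorff space $U_s$ is a manifold, and its coincidence set, being closed in $\{\rho=1\}$, is compact.

In the same way a homotopy $s_t$ gives a local homeomorphism $\mathcal U\to X\times I$ with slices $U_{s_t}$, and a map $\mathcal U\to B$ with compact coincidence set. Fix $t_0$ and a relatively compact neighborhood $V$ of the coincidence set in $U_{s_{t_0}}$. By compactness the paths $t\mapsto(e(u),t)$ lift through all $u\in\bar V$ over a common interval $I'$ about $t_0$. Lifts are unique, so they give an open embedding $V\times I'\to\mathcal U$. Its image contains all coincidences at times near $t_0$. By excision and homotopy invariance, $J(b_{s_t})$ is locally constant in $t$. When $r=0$, every pair in this argument is embedded.
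\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
We first define $\RT^s$. Given an \'etale pair $b$, choose an open neighborhood $V$ of $K$ and a compactly supported $\rho:V\to I$ equal to $1$ on $K$. Choose also a continuous family of little $r$-cubes $\kappa(u)$, $u\in V$, with disjoint interiors on each fibre of $e$. Such a family exists. Take $\bar V$ compact and embed $U$ in $(0,1)^r$. Since $e$ is locally injective, distinct points of $\bar V$ in the same fibre are uniformly separated, and small cubes centered at the points will do. Put
\[ s(x)=\{(\kappa(u),[b(u),\rho(u)])\mid u\in V,\ e(u)=x,\ \rho(u)>0\}. \]
Locally over $X$ the support of $\rho$ lies in finitely many disjoint sheets, so $s$ is a continuous section of $C_rT$. Let $\RT^s(b)$ be its class in $\St(B)$.

Linear homotopies show that this class is independent of $\rho$, and hence of $V$. Given two families $\kappa,\kappa'$, which we stabilize to the same dimension $r$, we have deformations
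\[ \kappa\times I^r\simeq\kappa\times\kappa'\simeq I^r\times\kappa'\simeq\kappa'\times\kappa'\simeq\kappa'\times I^r \]
through families with disjoint interiors on fibres. So the class is independent of $\kappa$. One choice of $V,\rho,\kappa$ serves throughout an admissible homotopy, which gives homotopy invariance. Additivity follows by placing the cubes over $U_1$ and $U_2$ in opposite halves of $I^r$.

The two constructions are related by
\begin{equation}\label{inverse}
\RT^s(b_s)=[s],\qquad J(b_s)=J(b)\ \text{ if $s$ is constructed from $b$}.
\end{equation}
For the first equation, deform the coordinate $\rho$ in the labels of $s$ to $\max(0,2\rho-1)$, which has compact support in $U_s$. For the second, $b_s$ is the restriction of $b$ to $\{\rho>0\}$, and excision applies.

Let $J$ be an invariant of \'etale pairs. Stabilizing $s$ does not change $b_s$. By Lemmas \ref{models} and \ref{pairs}, $\Phi[s]=J(b_s)$ is therefore well defined on $\St(B)$. It is a homomorphism, because juxtaposition of sections gives disjoint union of pairs. By \eqref{inverse}, $J=\Phi\circ\RT^s$ and $\RT^s$ is onto, so $\Phi$ is unique. This proves (a).

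Let $J$ be an invariant of embedded pairs. If $s$ is a section of $T\vee T$, then $b_{\nabla s}$ is the disjoint union of $b_{p_1s}$ and $b_{p_2s}$. So by Lemma \ref{pairs}, $[s]\mapsto J(b_s)$ is a homomorphism on $\Ad(X;T)$. For $m<2n$, Lemma \ref{models} identifies this group with $\St(B)$. For an embedded pair we may take $r=0$ in the definition of $\RT^s$. Hence \eqref{inverse} gives $J=\Phi\circ\RT^s$, and shows that the traces of embedded pairs generate $\St(B)$. This proves (b).
\end{proof}

\section{Nonuniqueness when $m\ge2n$}\label{nonuniq}

In this section $m\ge2n$, the manifolds $X,Y$ are closed and differentiable, and the markings are path markings. Let $\mathbb T^j$ be the $j$-torus, and let $\varphi:\R^n\to Y$ be a chart with $\varphi(0)=y_0$. The two propositions below together prove Theorem \ref{sharp}.

\begin{prop}
For $n\ge2$ there are $X,Y$, a $\Z_2$-valued invariant $J$ of embedded pairs, and an embedded pair $b$ with $\RT^s(b)=0$ and $J(b)=1$. If $n\ge4$ is even, $X$ and $Y$ can be taken orientable.
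\end{prop}
\begin{proof}
Take $Y$ with $\pi_1(Y)=\Z_2$, for instance $\R P^n$. For even $n\ge4$ take the orientable manifold $(S^2\times S^{n-2})/\pm1$. Let $\tau$ be the nontrivial covering transformation of $\lift Y$, and let $\ell:S^1\to Y$ generate $\pi_1(Y)$. Regard $S^{2n-1}$ as the unit sphere of $\R^n\times\R^n$, and put
\[ \lift X=S^1\times S^{2n-1}\times\mathbb T^{m-2n},\qquad t(z,u,v,w)=(-z,v,u,w),\qquad X=\lift X/t. \]
Then $X$ is orientable for even $n$. Let $f_0=y_0$, and let $g_0$ be induced by $\ell(z^2)$.

An embedded pair on $U\subset X$ comes with a homotopy from $(f_0,g_0)$. Fixed lifts of $f_0,g_0$ to $\lift X$ therefore determine lifts $\lift f,\lift g:\lift U\to\lift Y$ on the preimage $\lift U\subset\lift X$, with $\lift ft=\lift f$ and $\lift gt=\tau\lift g$. The compact set $C=\Coin(\lift f,\lift g,\lift U)$ is disjoint from $tC$. The Thom class of $\lift Y$ pulls back to a class $\alpha\in H^n(\lift X,\lift X\sm C;\Z_2)$.

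Given two classes $\alpha,\alpha'$ of this degree supported on disjoint compact sets, restrict them to a sphere $S_z=\{z\}\times S^{2n-1}\times\{0\}$. Their Poincar\'e duals are $(n-1)$-cycles in disjoint neighborhoods of the supports. Let $\lambda(\alpha,\alpha')\in\Z_2$ be the linking number of these cycles. It is symmetric and biadditive. It is locally constant in $z$, and under homotopies which keep the supports disjoint, since the same neighborhoods serve for nearby parameters. In particular it is independent of $z$. As $t$ carries $S_z$ to $S_{-z}$, we get $\lambda(t^*\alpha,t^*\alpha')=\lambda(\alpha,\alpha')$.

Define $J=\lambda(\alpha,t^*\alpha)$. This is homotopy invariant. A splitting of the coincidence set gives $\alpha=\alpha_1+\alpha_2$, and the cross terms cancel mod $2$ because
\[ \lambda(\alpha_1,t^*\alpha_2)=\lambda(t^*\alpha_1,\alpha_2)=\lambda(\alpha_2,t^*\alpha_1). \]
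So $J$ is an invariant.

On $\lift X$ take $f=y_0$ and $g=\varphi(v)$. Both $g$ and $\ell(z^2)$ are nullhomotopic, so $(f,g)$ underlies an \'etale pair $\hat b$ with domain $\lift X$. The admissible homotopy $\varphi(v+ae_1)$, $0\le a\le2$, removes all coincidences, so $\RT^s(\hat b)=0$. The open set $\{|v|<|u|\}$ contains the coincidence set and is disjoint from its image under $t$. The restriction $b$ of $\hat b$ to it is embedded, and $\RT^s(b)=0$ by excision. For this pair, $\alpha$ and $t^*\alpha$ are the Thom classes of $\{v=0\}$ and $\{u=0\}$ in some order. These sets meet $S_z$ in a Hopf link, so $J(b)=1$.
\end{proof}

\begin{prop}
If $n$ is odd or $n=2$, there are orientable $X,Y$ and an invariant of embedded pairs which does not factor through $\RT^s$ by a homomorphism.
\end{prop}
\begin{proof}
Let $M=S^n\times S^n$ for odd $n$, and $M=\mathbb CP^2\#2\overline{\mathbb CP^2}$ for $n=2$. The intersection form is a symplectic plane in the first case and has signature $(1,2)$ in the second. So totally isotropic subspaces of $H^n(M;\mathbb Q)$ have dimension at most one. Put $X=M\times\mathbb T^{m-2n}$, $Y=\mathbb T^n$ and $f_0=g_0=y_0$.

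For an embedded pair $b$, let $x(b)\in H^n(M)$ be the restriction of the image of its index in $H^n(X)$. The class $\mu$ is pulled back from $H^n(Y,Y\sm0)$ by subtraction, so $\mu^2=0$ and $x(b)^2=0$. If $b$ splits into $b_1,b_2$, then $x(b_1)x(b_2)=0$, since these classes have disjoint supports. Thus $x(b_1)$ and $x(b_2)$ lie on a common line. It follows that for any line $\Lambda\subset H^n(M;\mathbb Q)$ we obtain an invariant by putting
\[ J(b)=x(b)\ \text{ if }x(b)\in\Lambda,\qquad J(b)=0\ \text{ otherwise}. \]

A map $h:M\to S^n=\R^n\cup\{\infty\}$ gives an embedded pair $b_h=(y_0,\varphi h)$ on $h^{-1}(\R^n)\times\mathbb T^{m-2n}$, marked by straight lines in the chart. We have $x(b_h)=h^*[S^n]$. The bundle $T$ is a product, and the section constructed from $b_h$ is the composite of $X\to M\to S^n$ with a pointed map into the fibre which is independent of $h$. Hence $\RT^s(b_h)$ is the image of the stable class of $h$ under a homomorphism $\pi^n_s(M_+)\to\St(B)$.

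For odd $n$, the two projections and the map $(u,v)\mapsto v-2\langle u,v\rangle u$ give the classes $(1,0)$, $(0,1)$ and $(\pm2,-1)$. For $n=2$, the four classes $(1,\pm1,0)$ and $(1,0,\pm1)$ have square zero. They are dual to connected surfaces with trivial normal bundle, and so come from maps to $S^2$. In either case we have pairs $b_i$ whose classes $x(b_i)$ are pairwise nonproportional and satisfy an integer relation $\sum c_ix(b_i)=0$ with $c_1\ne0$.

By Serre's finiteness theorem the kernel of $\pi^n_s(M_+)\to H^n(M)$ is finite. After multiplying the $c_i$ by a positive integer we therefore have $\sum c_i\RT^s(b_i)=0$. But if $\Lambda$ is the line through $x(b_1)$, then $\sum c_iJ(b_i)=c_1x(b_1)\ne0$.
\end{proof}

\section{Existence}\label{existence}

Theorem \ref{index} leaves one candidate for the trace of Theorem \ref{main}, namely
\[ \RT(f,g,U)=s_*\ind(f,g,V), \]
with $V$ and $s$ as in Proposition \ref{reduce}. When $f,g$ are differentiable and $(f,g)$ is transverse to $\Delta$, this is the twisted fundamental class of the coincidence manifold, placed in $E(f,g,U)$ by constant paths. That is the geometric description of the trace in \cite{ts}, and for $k=0$ it is the sum over coincidence points used in \cite{st}.

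\begin{proof}[Proof of Theorem \ref{main}]
By excision for the index, $V$ may be replaced in the formula by any smaller open neighborhood of $K$. Replacing it by $V\cap(U_1\cup U_2)$ gives additivity, and replacing it by $s^{-1}(\mathcal N)$ gives the support axiom. Since $\pi s$ is the inclusion of $V$, we have $c\circ\RT=\ind$, which gives normalization.

Let $(f_t,g_t)$ be an admissible homotopy and fix $t_0$. Choose a neighborhood $V$ of $\Coin(f_{t_0},g_{t_0},U)$ with $\bar V$ compact in $U$ and $(f_{t_0},g_{t_0})(\bar V)\subset W$. For $t$ near $t_0$, the set $V$ contains all coincidences of $(f_t,g_t)$ and is mapped by this pair into $W$. For such $t$ the index on $V$ is constant and the sections $s_t$ vary continuously. So $\RT(f_t,g_t,U)$ is locally constant in the homology of $E(F,G,U\times I)$, which is the homotopy axiom.

Thus $\RT$ satisfies all four axioms, and its integer multiples satisfy the first three. By Theorem \ref{index} there are no other such functions.
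\end{proof}

\begin{thebibliography}{99}

\bibitem{bg} J. C. Becker and D. H. Gottlieb, Vector fields and transfers, \emph{Manuscripta Math.} 72 (1991).

\bibitem{cr} M. C. Crabb, The homotopy coincidence index, \emph{J. Fixed Point Theory Appl.} 7 (2010).

\bibitem{fps} M. Furi, M. P. Pera and M. Spadini, On the uniqueness of the fixed point index on differentiable manifolds, \emph{Fixed Point Theory Appl.} (2004), 251--259.

\bibitem{gmv} K. G\c eba, I. Massab\`o and A. Vignoli, Generalized topological degree and bifurcation, in \emph{Nonlinear Functional Analysis and Its Applications}, Reidel, 1986.

\bibitem{gs} D. L. Gon\c calves and P. C. Staecker, Axioms for the coincidence index of maps between manifolds of the same dimension, arXiv:1102.1223.

\bibitem{ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{hq} A. Hatcher and F. Quinn, Bordism invariants of intersections of submanifolds, \emph{Trans. Amer. Math. Soc.} 200 (1974).

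\bibitem{kw} J. R. Klein and E. B. Williams, Homotopical intersection theory I, \emph{Geom. Topol.} 11 (2007).

\bibitem{ko} U. Koschorke, Nielsen coincidence theory in arbitrary codimensions, \emph{J. Reine Angew. Math.} 598 (2006).

\bibitem{ks} U. Koschorke and B. Sanderson, Self-intersections and higher Hopf invariants, \emph{Topology} 17 (1978).

\bibitem{may} J. P. May, \emph{The Geometry of Iterated Loop Spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{po} K. Ponto, Coincidence invariants and higher Reidemeister traces, arXiv:1209.3710.

\bibitem{st} P. C. Staecker, Axioms for a local Reidemeister trace in fixed point and coincidence theory on differentiable manifolds, arXiv:0704.1891.

\bibitem{ts} M. Tsutaya, Coincidence Reidemeister trace and its generalization, arXiv:1606.07363.

\end{thebibliography}

\end{document}
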